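\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Hset}{\mathbb{H}}

\title[Realizing J\o rgensen numbers]
{Realizing J\o rgensen numbers by deformations of the modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The J\o rgensen number of a two generator group $G\subset\PSL(2,\Cset)$
is the infimum of $|\tr^2 X-4|+|\tr[X,Y]-2|$ over its generating pairs
$(X,Y)$. Yamashita and Yamazaki proved, using three families of groups,
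that every real number $r\geq 1$ is the J\o rgensen number of a
non-elementary Kleinian group. We give a short elementary proof which
uses one family, the Fuchsian groups obtained by opening the cusp of
the modular group. In particular, every $r\geq 1$ is realized by a
Fuchsian group isomorphic to $\PSL(2,\Zset)$.
\end{abstract}

\maketitle

\section{Introduction}

For $X,Y\in\PSL(2,\Cset)$, write $[X,Y]=XYX^{-1}Y^{-1}$ and
\[
  J(X,Y):=|\tr^2X-4|+|\tr[X,Y]-2|.
\]
The traces are computed from lifts of $X$ and $Y$ to $\SL(2,\Cset)$,
and the result is independent of the lifts. A basic necessary condition
for discreteness, due to J\o rgensen \cite{Jor}, says that
$J(X,Y)\geq1$ whenever $\langle X,Y\rangle$ is non-elementary and
discrete. For such a group $G$, the \emph{J\o rgensen number}
\[
  J(G):=\inf\{J(X,Y)\mid \langle X,Y\rangle=G\}
\]
is therefore at least $1$. The modular group attains this bound. See
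\cite{JK,Cal} for other extremal groups, and \cite{Cal} for computations
of $J(G)$. The following problem goes back to Oichi and Sato \cite{OS}.

\begin{question}[The realization problem]
Which real numbers $r\geq1$ occur as J\o rgensen numbers of
non-elementary Kleinian groups?
\end{question}

Oichi and Sato announced that all positive integers and all real numbers
$r>4$ occur. The complete answer was found by Yamashita and Yamazaki
\cite{YY}. For $1\leq r\leq4$, they use groups generated by three
half-turns in $\Hset^3$, and examine the possible types of a generator
and of a commutator case by case. For $4<r\leq8$ and for $r\geq8$, they
use two further families of free groups, together with the theory of
Markoff maps \cite{Bow,TWZ}. The purpose of this note is to give a simpler
proof of their theorem. The second sentence of the statement is a
by-product of this proof.

\begin{theorem}\label{thm:main}
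Every real number $r\geq1$ is the J\o rgensen number of a non-elementary
discrete subgroup of $\PSL(2,\Cset)$ of rank two. This subgroup can be
chosen to lie in $\PSL(2,\Rset)$ and to be isomorphic to
$\Zset/2*\Zset/3$.
\end{theorem}

We use a single family $G_a$ $(a\geq1)$ with $G_1=\PSL(2,\Zset)$, and
show that
\[
  J(G_a)=1+s+\min\{s,3\},\qquad\text{where } s=(a-a^{-1})^2.
\]
Every element of infinite order in $G_a$ is conjugate to a product of
copies of two matrices with non-negative entries, so its trace is easy
to bound from below. This one estimate gives the discreteness of $G_a$
and controls both terms of $J(X,Y)$. We need neither fundamental
domains, nor Markoff maps, nor Nielsen's theorem on bases of a free
group, nor J\o rgensen's inequality itself.

The groups $G_a$ are not new. Real representations of the modular group
were studied by Lehner and Newman \cite{LN}, and the coding of its
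conjugacy classes by words in two letters is classical. Our matrices $L$
and $R$ are those used by Simon \cite{Sim}. Up to normalization, they
generate the $q$-deformed modular group of Morier-Genoud and Ovsienko;
see \cite{LM} for the positivity of its traces and \cite{Elz} for its
geometry. From \cite{YY} we take the ideas of opening a cusp, of sorting
the elements into three types, and of restricting generating pairs by
means of quotient groups. In fact, $G_a$ is conjugate to a subgroup of
index two in a group of their first family (Remark~\ref{rem:YY}). What
we add is the calculation of $J(G_a)$, which we have not found in the
literature.

In section 2.1, we define $G_a$ and estimate its traces. In section 2.2,
we locate the commutator of a generating pair. In section 2.3, we
calculate $J(G_a)$ and deduce Theorem~\ref{thm:main}.

\section{The proof for all $r\geq1$}

Throughout, we fix $a\geq1$ and put
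\[
  s:=(a-a^{-1})^2=a^2+a^{-2}-2.
\]
A matrix and its image in $\PSL(2,\Rset)$ are denoted by the same letter.

\subsection{The basic family}

Set
\[
  S:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
  U:=\begin{pmatrix}0&-a^{-1}\\a&1\end{pmatrix},\quad
  R:=\begin{pmatrix}a&1\\0&a^{-1}\end{pmatrix},\quad
  L:=\begin{pmatrix}a&0\\1&a^{-1}\end{pmatrix},
\]
and let $G_a:=\langle S,U\rangle\subset\PSL(2,\Rset)$. As matrices,
$S^2=U^3=-I$, $SU=-R$ and $SU^{-1}=L$. It follows that
\begin{equation}\label{eqn:RL}
  [S,U]=[R,S]=RL=
  \begin{pmatrix}a^2+1&a^{-1}\\a^{-1}&a^{-2}\end{pmatrix},
  \qquad \tr RL=s+3.
\end{equation}
By a \emph{positive word} we mean a non-empty product of copies of $R$
and $L$.

\begin{lemma}\label{lem:trace}
A positive word $W$ satisfies $\tr W\geq a+a^{-1}$. If both $R$ and $L$
occur in $W$, then $\tr W\geq s+3$.
\end{lemma}

\begin{proof}
Let $n$ be the length of $W$, and let
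$\Delta=\operatorname{diag}(a,a^{-1})$. All our factors have non-negative
entries, and $R,L\geq\Delta$ entry by entry. So the trace of $W$ does not
increase when we replace some of its letters by $\Delta$. Replacing all
of them gives
\[
  \tr W\geq a^n+a^{-n}\geq a+a^{-1}.
\]
If both letters occur, we may permute $W$ cyclically so that it begins
with $RL$. Replacing the other letters gives
\[
  \tr W\geq\tr(RL\Delta^{n-2})=a^n+a^{-n}+a^{n-2}
  \geq a^2+a^{-2}+1=s+3. \qedhere
\]
\end{proof}

The group $G_a$ is a quotient of the abstract group
\[
  \Gamma:=\langle S,U\mid S^2=U^3=id\rangle=\Zset/2*\Zset/3,
\]
in which we again write $R=SU$ and $L=SU^{-1}$. A shortest word
representing a non-trivial conjugacy class of $\Gamma$ alternates
between $S$ and $U^{\pm1}$, also when it is read cyclically, unless it
is a single letter. In the alternating case, a cyclic permutation of it
has the form $SU^{\pm1}\cdots SU^{\pm1}$. Thus each non-trivial element
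of $\Gamma$ is conjugate to one of the following, and we call it of type
(i), (ii) or (iii) accordingly:
\begin{enumerate}
  \item[(i)] $S$, $U$ or $U^{-1}$;
  \item[(ii)] $R^n$ or $L^n$ with $n\geq1$;
  \item[(iii)] a positive word in which both $R$ and $L$ occur.
\end{enumerate}

\begin{lemma}\label{lem:discrete}
The map $\Gamma\to G_a$ is an isomorphism, and $G_a$ is a non-elementary
discrete group of rank two.
\end{lemma}

\begin{proof}
The matrices in (i) have trace $0$ or $1$, those in (ii) have a positive
off-diagonal entry, and those in (iii) have trace at least $3$ by
Lemma~\ref{lem:trace}. None of them is $\pm I$, so the kernel is trivial.

If $a=1$, then $G_a\subset\PSL(2,\Zset)$. If $a>1$, then by
Lemma~\ref{lem:trace} every non-trivial $X\in G_a$ satisfies
$|\tr X|\leq1$ or $|\tr X|\geq a+a^{-1}>2$, so the identity is isolated.
In both cases $G_a$ is discrete. Finally, an elementary discrete group
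has an abelian subgroup of finite index \cite[Section~5.1]{Bea}, and
$\Zset/2*\Zset/3$ has none. So $G_a$ is not elementary, and in
particular not cyclic.
\end{proof}

\subsection{The commutator of a generating pair}

From now on we identify $G_a$ with $\Gamma$.

\begin{lemma}\label{lem:commutator}
If $G_a=\langle X,Y\rangle$, then $[X,Y]$ is of type (iii).
\end{lemma}

\begin{proof}
Let $\varphi$ be the homomorphism of $G_a$ onto the symmetric group
$\mathfrak S_3$ with $\varphi(S)=(1\,2)$ and $\varphi(U)=(1\,2\,3)$.
Since $\varphi(X)$ and $\varphi(Y)$ generate $\mathfrak S_3$, they do not
commute. Hence $\varphi([X,Y])$ is a non-trivial even permutation, that
is, a $3$-cycle. But $\varphi(S)$, $\varphi(R)$ and $\varphi(L)$ are
transpositions. So $[X,Y]$ is neither trivial nor conjugate to a power of
$S$, $R$ or $L$. It is not conjugate to $U^{\pm1}$ either, because the
homomorphism $G_a\to\Zset/3$ with $S\mapsto0$ and $U\mapsto1$ vanishes on
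commutators. Only type (iii) remains.
\end{proof}

\subsection{The J\o rgensen number}

We can now minimize the two terms of $J(X,Y)$ separately.

\begin{proposition}\label{prop:J}
For every $a\geq1$,
\[
  J(G_a)=\min\{J(R,S),\,J(U,S)\}=1+s+\min\{s,3\}.
\]
\end{proposition}

\begin{proof}
Both $(R,S)$ and $(U,S)$ generate $G_a$, and by \eqref{eqn:RL} both
pairs have commutator trace $s+3$. Since $\tr^2R=s+4$ and $\tr^2U=1$,
\[
  J(R,S)=s+(s+1),\qquad J(U,S)=3+(s+1).
\]

Now let $(X,Y)$ be any generating pair. Then $X\neq id$, as $G_a$ is not
cyclic. If $X$ is of type (i), then $|\tr^2X-4|$ is $4$ or $3$. Otherwise
$X$ is conjugate to a positive word, and Lemma~\ref{lem:trace} gives
$\tr^2X-4\geq(a+a^{-1})^2-4=s$. In either case,
\[
  |\tr^2X-4|\geq\min\{s,3\}.
\]
By Lemmas~\ref{lem:commutator} and~\ref{lem:trace},
\[
  |\tr[X,Y]-2|\geq|\tr[X,Y]|-2\geq s+1.
\]
Adding these two inequalities completes the proof.
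\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $r\geq1$, put $s=(r-1)/2$ if $r\leq7$, and $s=r-4$ if $r\geq7$.
Then $s\geq0$ and $1+s+\min\{s,3\}=r$. The number
$a=(\sqrt{s}+\sqrt{s+4})/2$ satisfies $a\geq1$ and $(a-a^{-1})^2=s$.
By Lemma~\ref{lem:discrete} and Proposition~\ref{prop:J}, the group
$G_a$ has all the required properties.
\end{proof}

\begin{remark}\label{rem:YY}
The groups used in \cite{YY} for $1\leq r\leq4$ are generated by three
half-turns and depend on a parameter $b\geq1$ (called $a$ there). The
words of even length form a subgroup of index two, generated by elements
of orders $2$ and $3$ whose product has trace $\pm(3b^2+1)/(2b)$. An
irreducible pair $(X,Y)$ in $\SL(2,\Cset)$ is determined up to conjugacy
by $\tr X$, $\tr Y$ and $\tr XY$, so this subgroup is conjugate to $G_a$
with $a+a^{-1}=(3b^2+1)/(2b)$. The larger group has a generating pair
whose commutator is elliptic of order three, and its J\o rgensen number
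never exceeds $5$ \cite[Section~4.1]{YY}. In the subgroup,
Lemma~\ref{lem:commutator} forces the commutator of every generating
pair to be hyperbolic, with a trace that grows with $a$. This is why the
case analysis disappears and one family reaches all of $[1,\infty)$.
\end{remark}

\end{document}
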